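\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\TV{\operatorname{TV}}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cH{\mathcal H}
\def\cP{\mathcal P}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Detection threshold for any number of correlated Erd\H{o}s-R\'enyi graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given $m$ unlabeled graphs on $n$ vertices, we test whether they are independent Erd\H{o}s-R\'enyi graphs or subsamples, at rate $s$, of one parent graph $\mathbf G(n,p)$. We find the sharp information-theoretic threshold whenever the observed graphs have polynomial average degree and $p$ stays away from $1$. The number $m$ may be fixed or may grow polynomially in $n$; previously the threshold was known only for $m=2$. In particular, we determine how many graphs are needed when two are far from enough. For $p=n^{-\alpha+o(1)}$ with $0<\alpha<1$ this number is asymptotic to $\lambda_*/(nps^2)$, where $\lambda_*$ is the average degree at which a random $4$-uniform hypergraph acquires a macroscopic subgraph of density above $1/\alpha$.
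\end{abstract}

\section{Introduction}

This paper determines when correlation can be detected in a collection of unlabeled random graphs. The model has parameters $p,s\in(0,1)$ and $m\ge2$, all of which may depend on $n$. Sample a parent graph from $\mathbf G(n,p)$ on $[n]$. For a pair $e$ of vertices, let $S_e\subset[m]$ be empty if $e$ is not a parent edge, and otherwise let it contain each index independently with probability $s$. With independent uniform permutations $\pi_1^*,\dots,\pi_m^*$ of $[n]$, set
\begin{equation}\label{eq:model}
G_i=\{\pi_i^*(e):i\in S_e\},\qquad i\in[m].
\end{equation}
Only the graphs are observed, and the hypotheses are
\begin{align*}
\operatorname H_0:&\ (G_1,\dots,G_m)\sim\mathsf P,\text{ the law of $m$ independent samples of }\mathbf G(n,ps),\\
\operatorname H_1:&\ (G_1,\dots,G_m)\sim\mathsf Q,\text{ the law defined by \eqref{eq:model}.}
\end{align*}
The least possible sum of the two error probabilities is $1-\TV(\mathsf P,\mathsf Q)$. Put
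\[
\lambda=(m-1)nps^2,\qquad h(p)=\log(1/p)-1+p.
\]
The function $\Phi_m$ below is the limiting value of a densest subgraph problem. It is defined in Proposition~\ref{prop:limit}, and we read it as $\Phi_\infty$ when $m\to\infty$.

\begin{thm}\label{thm:main}
Let $m\ge 2$ be constant or tend to infinity. Suppose that $p=n^{-\alpha+o(1)}$ with $\alpha\in[0,1)$, that $p$ is bounded away from $1$, and that $nps\ge n^\eta$ for a constant $\eta>0$. Define
\begin{equation}\label{eq:threshold}
\lambda_*=\begin{cases}\inf\{t>0:\Phi_m(t,\alpha)>0\},&\alpha>0,\\[2pt]
4\left(1-\frac1m\right)\dfrac{\log n}{h(p)},&\alpha=0.\end{cases}
\end{equation}
Then for every constant $\varepsilon\in(0,1)$,
\begin{align}
\TV(\mathsf P,\mathsf Q)&=1-o(1)&&\text{if }\lambda\ge(1+\varepsilon)\lambda_*,\label{eq:positive}\\
\TV(\mathsf P,\mathsf Q)&=o(1)&&\text{if }\lambda\le(1-\varepsilon)\lambda_*.\label{eq:negative}
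\end{align}
\end{thm}

At the threshold, the degree assumption amounts to $m\le n^{1-\alpha-\Omega(1)}$. In particular it is automatic for fixed $m$. Since $m$ may be polynomially large, we can also hold the noise level fixed and solve for the number of graphs.

\begin{cor}\label{cor}
Let $p,s$ be as in Theorem~\ref{thm:main}, let $\lambda_*$ be the value of \eqref{eq:threshold} at $m=\infty$, and suppose that $m_*=\lambda_*/(nps^2)\to\infty$. Then $(1+\varepsilon)m_*$ graphs allow detection with vanishing error, while with $(1-\varepsilon)m_*$ graphs no test is asymptotically better than a coin flip. If $1/\alpha=\ell$ is an integer, then
\begin{equation}\label{eq:explicit}
\lambda_*=\frac{\xi}{\P[\operatorname{Poi}(\xi)\ge\ell]^3},\qquad\text{where $\xi$ solves}\quad \frac{\xi\,\P[\operatorname{Poi}(\xi)\ge\ell]}{\P[\operatorname{Poi}(\xi)\ge\ell+1]}=4\ell .
\end{equation}
\end{cor}

For $m=2$, Theorem~\ref{thm:main} is due to Wu, Xu and Yu \cite{WXY} when $\alpha=0$ and to Ding and Du \cite{DD} when $\alpha>0$. For fixed $m\ge3$, the best previous converse is that of Ameen and Hajek \cite{AH26}. By revealing the alignment of all graphs but one, they prove that $\TV(\mathsf P,\mathsf Q)=o(1)$ when $\lambda$ is below the two-graph threshold. They also give a positive result in the dense regime, discuss a sufficient condition of Ochoa in the sparse regime, and leave the exact threshold open. Their reduction loses a constant factor. This factor is $2(1-1/m)$ for $\alpha=0$. For $\alpha=1/2$, the threshold is about $3.588$ at $m=2$ and about $7.986$ at $m=\infty$. We know of no earlier detection threshold in this model for growing $m$.

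The theorem does not cover subpolynomial average degree, and our tests take exponential time.

\medskip
\noindent{\bf Background and related results.} For two graphs of constant average degree, Feng \cite{Feng} found the strong detection threshold. Efficient tests for two graphs, and evidence for their limitations, appear in \cite{MWXY,DDL}. For a fixed number of graphs with Gaussian weights, sharp thresholds are known for detection \cite{AH25} and for alignment \cite{VM}. Even and Ganassali \cite{EG} study Gaussian alignment with growing $m$, up to constant factors. The sharp two-graph arguments in the sparse regime decompose a single permutation into cycles. As Vassaux and Massouli\'e point out \cite{VM}, no such decomposition is available for several permutations. Our main task is to replace it.

\medskip
\noindent{\bf From densest subgraphs to densest gluings.} Think of a partial alignment as a way of gluing the $m$ graphs together. In a likelihood computation, each identification of two vertices costs a factor $1/n$, and each pair of edges brought together earns a factor $1/p\approx n^\alpha$. So correlation should be visible when some true gluing merges more than $1/\alpha$ edges per identification. For $m=2$ this is the densest subgraph principle of \cite{DD}. For $m\ge3$ some identifications follow from others by transitivity, and the cost becomes a matroid rank. When $m\to\infty$ this rank is essentially the number of vertex copies used. An edge shared by two graphs uses four copies, which explains the $4$-uniform hypergraph.

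For the converse we follow \cite{WXY,DD} in truncating the second moment, and \cite{DD} in truncating on density. A Poisson representation reduces the moment to a sum over diagrams without leaves. Large diagrams consist mostly of closed walks governed by arbitrary words in $m$ permutations. We turn the density bound into a fractional allocation, and use the Cauchy--Schwarz inequality to make the allocation constant along each walk. The walks then allow us to compress the permutations by the required amount.

\section{Detect correlation via the densest gluing}

Write $N=mn$ and $M=\binom n2$, and abbreviate ``with probability $1-o(1)$'' to whp. Constants $C$ may change from line to line and never depend on $n$.

Discarding graphs or thinning edges cannot increase $\TV(\mathsf P,\mathsf Q)$. For \eqref{eq:negative} we may therefore raise $s$ until $\lambda=(1-\varepsilon)\lambda_*$. For \eqref{eq:positive}, let $\Lambda=4/\alpha$ if $\alpha>0$ and $\Lambda=4\log n/h(p)$ otherwise. We have $\lambda_*\le\Lambda$ for every $m$ (see Proposition~\ref{prop:sharp}). If $\lambda>4\Lambda$, discard graphs until $\lambda\le4\Lambda$. If $m=2$ is reached first, lower $s$ until $\lambda=4\Lambda$. Afterwards $\lambda\ge2\Lambda$ and $nps\ge n^{\eta/2}$. Thus we may always assume $\lambda=O(\log n)$ and, after decreasing $\eta$,
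\begin{equation}\label{eq:standing}
nps\ge n^\eta,\qquad ms\le n^{-\eta},\qquad\text{and hence}\qquad m\le n^{1-2\eta}p .
\end{equation}
Passing to subsequences, $m$ is still constant or divergent. For $\alpha>0$ we may also assume that $\lambda$ converges, and we identify it with its limit.

A \emph{slot} $(v,i)\in[n]\times[m]$ is the copy of vertex $v$ with \emph{color} $i$. A \emph{link} $(uv,i)$ is an edge between the slots $(u,i)$ and $(v,i)$. We often use the following fact about independent uniform permutations $\sigma_1,\dots,\sigma_m$. Suppose that a system of equations $\sigma_i(u)=\sigma_j(v)$, viewed as a graph on slots, has rank $r$, meaning that a spanning forest has $r$ edges. Then
\begin{equation}\label{eq:rankprob}
\P[\text{all the equations hold}]\le(e/n)^r .
\end{equation}
Indeed, if the system is satisfiable and the permutations are revealed in turn, then $r$ values in total are prescribed. Any $k$ prescribed values of one permutation occur with probability at most $(n-k)!/n!\le(e/n)^k$.

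\subsection{The densest gluing}

A \emph{bundle} $(e,S)$ consists of the links $(e,i)$ with $i\in S$. It is a \emph{double} if $|S|=2$. The double $(uv,\{i,j\})$ has two \emph{corners}: the edge from $(u,i)$ to $(u,j)$ and the edge from $(v,i)$ to $(v,j)$. For a multiset $F$ of doubles, let $r(F)$ be the rank of its graph of corners. This is the number of identifications needed to merge the two links of every double in $F$.

Let $\cD$ be a Poisson process in which each double has intensity $(1+o(1))\lambda/((m-1)n)$, with $\lambda$ constant. Let $\tilde r(F)=r(F)$ if $m$ is constant, and let $\tilde r(F)$ be the number of slots covered by $F$ if $m\to\infty$.

\begin{proposition}\label{prop:limit}
For $\beta\in(0,1)$, both
\[
\frac1N\max_{F\subset\cD}\big(\beta|F|-r(F)\big)\qquad\text{and}\qquad\frac1N\max_{F\subset\cD}\big(\beta|F|-\tilde r(F)\big)
\]
converge in probability to the same constant $\Phi_m(\lambda,\beta)$. The constant $\Phi_\infty(\lambda,\beta)$ is also the limit of $N^{-1}\max_F(\beta|F|-|V(F)|)$, taken over edge sets of a uniformly random $4$-uniform hypergraph with $N$ vertices and $\lfloor\lambda N/4\rfloor$ edges.
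\end{proposition}

\begin{proof}
As in \cite{AS}, we use local weak convergence. Call the vertices \emph{sites} if $m$ is constant, and call the slots sites if $m\to\infty$. Then $\tilde r=\sum_af_a$, where $f_a$ is a matroid rank function on the doubles incident to the site $a$. The incidence graph of doubles and sites, marked by colors if $m$ is constant, converges locally to a Poisson Galton--Watson tree. For $m\to\infty$ this holds because two given slots share $O(1/m+1/n)$ doubles in expectation. The uniform hypergraph has the same limit.

Put $\hat f_a(z)=\int_0^1f_a(\{z>t\})\,dt$. This function is $1$-Lipschitz in $\ell^1$. By submodularity, $\E f_a(X)\ge\hat f_a(z)$ for every random set $X$ with marginals $z$ \cite{Lov}.

Mark an optimal set, and take a subsequential local limit along which the expected optimum per site tends to its limsup. Let $z$ give the conditional probability that each double is marked, given the unmarked tree. By unimodularity \cite{AL}, its value at a double is a function of the unmarked tree seen from that double. The limsup is at most the value per site of $\beta\sum z-\sum_a\hat f_a(z)$. Approximating $z$ in $L^1$ by a function of a bounded neighborhood changes this value arbitrarily little. We can evaluate that function in any sequence with the same local limit and take its level set at a uniform height. Hence the liminf for any such sequence is at least the limsup for any other, and the expectations converge. Adding one double changes the optimum by at most $1$, so the variance is $O(N)$.

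It remains to compare $r$ with $\tilde r\ge r$ when $m\to\infty$. The corner graph of a maximizer for $r$ has no bridge, since $\beta<1$. So each of its nontrivial components contains a cycle. For fixed $R$, the corner graph of $\cD$ has $O(n)=o(N)$ cycles of length at most $R$ in expectation. Thus $\tilde r-r$, the number of nontrivial components, is at most $N/R+o(N)$ whp. Now let $R\to\infty$.
\end{proof}

A \emph{pattern} is a multiset of bundles of size at least $2$. A \emph{subpattern} is a pattern obtained by deleting or shrinking bundles. For a pattern $\cH$, let $\cH_i$ be the multigraph of its links of color $i$.

\begin{lemma}\label{lem:small}
Let $m=o(n)$. Let $\cH$ be a Poisson pattern in which, for all $e$ and $i\neq j$, the bundles on $e$ containing both $i$ and $j$ have total intensity at most $C_0/N$. For each $\delta\in(0,1)$ there are $\varepsilon_0,\varepsilon_1\in(0,1)$ such that whp:
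\begin{enumerate}
\item[(a)] in each $\cH_i$, any $t\le2\varepsilon_1n$ edges cover at least $(1-\delta)t$ vertices;
\item[(b)] for each subpattern $F$ with at most $\varepsilon_0N$ links, the colors can be ordered so that, for each $i$, at most $\varepsilon_1n$ bundles of $F$ contain both $i$ and an earlier color.
\end{enumerate}
Consequently $r(F)\ge(1-\delta)|F|$ for every subpattern of doubles with at most $\varepsilon_0N$ links.
\end{lemma}

\begin{proof}
Each pair has intensity at most $C_0/n$ in $\cH_i$. If (a) fails for color $i$, then some $v\le2\varepsilon_1n$ vertices span $t=\lfloor v/(1-\delta)\rfloor+1$ edges. For small $\varepsilon_1$ this has probability at most
\[
\sum_v\binom nv\frac{(C_0v^2/n)^t}{t!}\le\sum_vC^v(v/n)^{\max(1,\delta v)}=O(1/n).
\]
Summing over colors gives (a).

We may take $C_0\ge 1$. For a color $i$ and a set $B$ of at most $\varepsilon_1m/C_0$ colors, the number of bundles containing $i$ and another color of $B$ is Poisson with mean at most $\varepsilon_1n/2$. Since $m2^m=e^{o(n)}$, whp all these numbers are at most $\varepsilon_1n$. Set $\varepsilon_0=\varepsilon_1^2/C_0$, and choose the order in (b) from last to first. If at most $\varepsilon_1m/C_0$ colors remain, any of them may be chosen. Otherwise some remaining color has at most $\varepsilon_1n$ links in $F$.

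For the last assertion, add the colors in this order. When color $i$ is added, each slot of color $i$ covered by a new double raises the rank by at least one. Now apply (a).
\end{proof}

\begin{proposition}\label{prop:sharp}
For $\alpha\in(0,1)$ we have $1\le\lambda_*\le4/\alpha$. If $\lambda<\lambda_*$, there is $\beta>\alpha$ such that whp $r(F)\ge\beta|F|$ for all $F\subset\cD$.
\end{proposition}

\begin{proof}
The upper bound follows from $|\cD|=(1+o(1))\lambda N/4$ and $r\le N$. If $\lambda<1$, each $\cD_i$ has $O(1)$ cycles in expectation. Adding the colors one at a time then gives $r(F)\ge|F|-o(N)$ for all $F$, which proves the lower bound.

Fix $\lambda<\lambda'<\lambda_*$, and suppose that $\Phi_m(\lambda,\beta)>0$ for all $\beta\in(\alpha,\frac{1+\alpha}2)$. Let $F$ maximize $\beta|F|-\tilde r(F)$. By Lemma~\ref{lem:small} with $\delta=\frac{1-\alpha}2$, whp $F$ has more than $\varepsilon_0N$ links. Applying the lemma to a subset of $F$ gives $\tilde r(F)=\Omega(N)$, uniformly in $\beta$.

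There are then $\Omega(N^2)$ possible doubles that can all be added to $F$ without increasing $\tilde r$. For constant $m$, this is because some pair of colors forms a corner at $\Omega(n)$ vertices. For $m\to\infty$, it is because a subset of $[n]\times[m]$ of positive density contains $\Omega(n^2m^2)$ rectangles $\{u,v\}\times\{i,j\}$, by the Cauchy--Schwarz inequality. Raising $\lambda$ to $\lambda'$ by adding independent doubles gives
\[
\Phi_m(\lambda',\alpha)\ge c-(\beta-\alpha)\lambda,
\]
with $c>0$ independent of $\beta$. For $\beta$ near $\alpha$ this contradicts $\lambda'<\lambda_*$.

So $\Phi_m(\lambda,\beta')=0$ for some $\beta'\in(\alpha,1)$, and any $\beta\in(\alpha,\beta')$ works. Lemma~\ref{lem:small} covers sets with at most $\varepsilon_0N$ links, and $r(F)\ge\beta'|F|-o(N)$ covers the others.
\end{proof}

\begin{remark}
For $m=2$, $r(F)$ counts covered vertices, so $\lambda_*$ is the constant $\varrho^{-1}(1/\alpha)$ of \cite{DD}. For an integer $\ell\ge2$, Fountoulakis, Khosla and Panagiotou \cite[Section 2]{FKP} prove the following about the random $4$-uniform hypergraph. If its average degree is below the value in \eqref{eq:explicit}, then whp every subgraph has density below $\ell$. Above that value, its $(\ell+1)$-core has linear size and limiting density above $\ell$. With Proposition~\ref{prop:limit} this proves \eqref{eq:explicit}, so Corollary~\ref{cor} follows from Theorem~\ref{thm:main}.
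\end{remark}

\subsection{A Poisson representation and the tests}

Given intensities $\nu(S)$ for nonempty $S\subset[m]$, the \emph{Poisson model} places $\operatorname{Poi}(\nu(S))$ copies of each bundle $(e,S)$, independently. It then relabels color $i$ by $\pi_i^*$ and reports the multiplicity of every link. Put $\bar\nu(T)=\sum_{S\supset T}\nu(S)$ and $q=\bar\nu(\{i\})$. In the corresponding null model the multiplicities are independent $\operatorname{Poi}(q)$ variables.

\begin{lemma}\label{lem:poisson}
Let $\alpha>0$. There are intensities $\nu(S)\ge0$, depending only on $|S|$, such that forgetting multiplicities gives laws within total variation $o(1)$ of $\mathsf Q$ and $\mathsf P$. They satisfy
\begin{equation}\label{eq:nu}
q=(1+o(1))ps,\qquad \nu(\{i,j\})=(1+o(1))ps^2,\qquad\bar\nu(T)\le2ps^{|T|}\quad(T\ne\emptyset).
\end{equation}
\end{lemma}

\begin{proof}
With $\theta=p/(1-p)$ and $y=1-s$, first consider the signed weights
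\[
\nu(S)=\sum_{j\ge1}\frac{(-1)^{j+1}\theta^j}{j}\,(1-y^j)^{|S|}\,y^{j(m-|S|)}.
\]
They satisfy $\sum_{S\cap T\ne\emptyset}\nu(S)=-\log(1-p+py^{|T|})=-\log\P[S_e\cap T=\emptyset]$. Hence the law of $S_e$ is $\exp\big(\sum_S\nu(S)(\delta_S-\delta_\emptyset)\big)$, where measures are convolved using set union.

Fix $K=\lceil4/\eta\rceil$. For $1\le|T|\le K$ the term $j=1$ dominates, since $p\to0$. This gives $\nu(T)=(1+o(1))ps^{|T|}$ and
\[
\sum_{S\supset T}|\nu(S)|\le\sum_j\frac{\theta^j}{j}(js)^{|T|}\le2ps^{|T|}.
\]
In particular $\sum_{|S|>K}|\nu(S)|\le(ms)^K\le n^{-4}$. Setting these weights to zero changes the law of each $S_e$ by $O(n^{-4})$. Since $Mm\le n^3$, the lemma follows.
\end{proof}

\begin{proof}[Proof of \eqref{eq:positive}]
For a tuple $\pi$ of permutations, let $k_e(\pi)=|\{i:\pi_i(e)\in G_i\}|$.

Suppose first that $\alpha>0$. Define
\[
t(\pi)=\sum_e\lfloor k_e(\pi)/2\rfloor,\qquad\mathcal T=\frac1{n!^m}\sum_\pi p^{-t(\pi)} .
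\]
Thus $t(\pi)$ is the largest number of disjoint pairs of observed edges brought together by $\pi$. Under $\mathsf P$ we have $\P[t(\pi)\ge k]\le\mu_0^k/k!$, where $\mu_0=M\binom m2(ps)^2=O(Np)$. So $\E_{\mathsf P}\mathcal T\le e^{O(N)}$.

Under $\mathsf Q$, use Lemma~\ref{lem:poisson}. Since $\Phi_m$ is nondecreasing in $\lambda$, whp there is a set $F$ of doubles with $\alpha|F|-\tilde r(F)\ge cN$, for a constant $c>0$. In expectation only $O(m)$ doubles share a link with another. Put $\sigma_i=\pi_i^{-1}\pi_i^*$. If $\sigma_i(v)=\sigma_j(v)$ at every corner of $F$, then $t(\pi)\ge|F|-o(N)$.

A fraction at least $e^{-O(N)}n^{-\tilde r(F)}$ of all tuples has this property. For $m\to\infty$, require $\sigma_i(v)=v$ on every covered slot. For constant $m$, group the vertices according to the partition of $[m]$ generated by their corners. In a group of $n'$ vertices, choose one permutation of the group for each class of the partition, and use $n'!\ge e^{-2n}n^{n'}$. Hence $\mathcal T\ge n^{cN/2}$ whp under $\mathsf Q$. By Markov's inequality this event has vanishing probability under $\mathsf P$.

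For $\alpha=0$, the maximal overlap test of \cite{WXY} extends directly. Let $T(\pi)=|\{e:k_e(\pi)\ge2\}|$ and $\mu=\lambda N/4$. Under $\mathsf Q$, whp $T(\pi^*)\ge(1-o(1))\mu$. Under $\mathsf P$, each $T(\pi)$ is binomial with mean $(1+o(1))p\mu$, so it reaches this level with probability at most $e^{-(1-o(1))\mu h(p)}$. We may fix $\pi_1$, and $\mu h(p)\ge(1+\varepsilon)(m-1)n\log n$. A union bound over $n!^{m-1}$ tuples completes the proof.
\end{proof}

\section{Impossibility for detection in the sparse regime}

Here we prove \eqref{eq:negative} for $\alpha>0$. By Lemma~\ref{lem:poisson} we may work in the Poisson model, whose two laws we again call $\mathsf P$ and $\mathsf Q$. Let $\cH$ be its pattern of bundles of size at least $2$.

\subsection{Truncation for the pattern of shared edges}

Choose $\beta\in(\alpha,1)$ strictly smaller than the constant in Proposition~\ref{prop:sharp}. Fix a positive $\delta<\min(\eta/20,1-\beta)$, and take $\varepsilon_0,\varepsilon_1$ from Lemma~\ref{lem:small}. A \emph{short cycle} is a cycle of links of one color with length between $2$ and $R=\lfloor1/(3\delta)\rfloor$. A pattern is \emph{admissible} if:
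\begin{enumerate}
\item[(i)] every subpattern $F$ of doubles has $r(F)\ge\beta|F|$;
\item[(ii)] properties (a) and (b) of Lemma~\ref{lem:small} hold;
\item[(iii)] it has at most $\lambda N$ links, at most $Nn^{-\eta/2}$ of them lie in bundles of size at least $3$, and each slot meets at most $\log n$ links;
\item[(iv)] it has at most $m\log n$ short cycles, two short cycles of different colors that use a common bundle use exactly the same bundles, and no three short cycles use the same bundles.
\end{enumerate}
Subpatterns of admissible patterns are admissible.

\begin{lemma}\label{lem:admissible}
Whp $\cH$ is admissible.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:small} gives (ii). Poisson tail bounds and Markov's inequality give (iii), since bundles of size at least $3$ contain $O(Nms)$ links in expectation. For (i), use Lemma~\ref{lem:small} when $F$ has at most $\varepsilon_0N$ links. Otherwise discard the $o(N)$ doubles that come from larger bundles, and use Proposition~\ref{prop:sharp}.

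The expected number of short cycles is $O(m)$. Two cycles violating the second condition in (iv) use $t\le2R$ bundles on at most $t-1$ vertices, and one bundle has two prescribed colors. The expected number of such configurations is $O(m^2n^{t-1}N^{-1}n^{-(t-1)})=O(m/n)$. The expected number violating the third condition is at most $\sum_{t\ge2}m^3(2nps^3)^t=O(ms^2)$. Both tend to zero.
\end{proof}

\subsection{The truncated second moment}

Let $L'$ be the density, with respect to $\mathsf P$, of the part of $\mathsf Q$ on which $\cH$ is admissible. Then $\E_{\mathsf P}L'=1-o(1)$. It suffices to prove $\E_{\mathsf P}L'^2\le1+o(1)$, because this forces $\E_{\mathsf P}|L'-1|\to0$.

Let $x=(x_1,\dots,x_k)$ be a list of links in the observed labeling, with repetitions allowed. A partition $\cB$ of $[k]$ \emph{fits} $\pi$ if the links in each block have distinct colors and lie over one parent pair under $\pi$. Each block is then a bundle, and we write $\nu(B)$ and $\bar\nu(B)$ for the values at its set of colors. Define
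\begin{equation}\label{eq:A}
A(x)=\E_\pi\sum_{\cB}\prod_{B\in\cB}\frac{\bar\nu(B)}{q^{|B|}},\qquad\Sigma_k=\frac{q^k}{k!}\sum_xA(x)^2 .
\end{equation}
Here $\pi$ is uniform, and $\cB$ runs over partitions without singletons that fit $\pi$ and give an admissible pattern.

\begin{lemma}\label{lem:cores}
$\E_{\mathsf P}L'^2\le1+\sum_{k\ge2}\Sigma_k$.
\end{lemma}

\begin{proof}
Let $|\nu|=\sum_S\nu(S)$. Fix a vector $g$ of link multiplicities with sum $k$, list its links as $x$, and let $g!$ be the product of the factorials of its entries. Then $\mathsf P[g]=e^{-Mmq}q^k/g!$. Given $\pi^*=\pi$, the probability of observing $g$ with $\cH$ admissible is
\[
\frac{e^{-M|\nu|}}{g!}\sum_{\cB}\prod_{B\in\cB}\nu(B),
\]
where $\cB$ fits $\pi$ and its blocks of size at least $2$ give an admissible pattern. Therefore
\begin{equation}\label{eq:diagrams}
\E_{\mathsf P}L'^2=e^{M(mq-2|\nu|)}\,\E_{\pi,\pi'}\sum_k\frac1{k!}\sum_{x,\cB,\cB'}q^{-k}\prod_{B\in\cB}\nu(B)\prod_{B\in\cB'}\nu(B).
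\end{equation}

View $(x,\cB,\cB')$ as a bipartite multigraph whose nodes are blocks and whose edges are links. Split it into its $2$-core, the trees hanging from the core, and the tree components. For an upper bound, require admissibility only of the two patterns in the core. The exponential formula then lets us sum over the trees separately.

The total weight of the finite trees beyond one end of a given link, including a factor $1/q$ for that link, is the least solution of
\[
T=\sum_{S\ni i}\frac{\nu(S)}q\,T^{|S|-1}.
\]
This is the extinction probability of a branching process with mean $O(ms)<1$, so $T=1$. Summing over hanging trees thus replaces $\nu(B)$ by $\bar\nu(B)$ at each block of the core.

Trees with a distinguished block have total weight $2M|\nu|$, and trees with a distinguished link have total weight $Mmq$. A tree has one more block than it has links. So the tree components contribute $e^{M(2|\nu|-mq)}$, which cancels the prefactor in \eqref{eq:diagrams}. Since $\pi$ and $\pi'$ are independent, cores with $k$ links contribute $\Sigma_k$.
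\end{proof}

By (iii), $\Sigma_k=0$ for $k>\lambda N$. The next two propositions therefore complete the proof of \eqref{eq:negative} for $\alpha>0$.

\subsection{The contribution of small cores}

\begin{proposition}\label{prop:smallcores}
For large $n$ and $2\le k\le\varepsilon_0N$, we have $\Sigma_k\le n^{-\eta k/2}$.
\end{proposition}

\begin{proof}
Fix $x$ with $A(x)>0$, and view it as a multigraph on the slots that it covers. Its degrees are at most $\log n$. Its short cycles are vertex-disjoint, by (a) and $2R\delta<1$. Suppose that it has $j$ components and $z$ short cycles, and let $Z$ be the set of links on short cycles. By (iv), $|Z|=o(n)$.

A pair $(\pi,\cB)$ in \eqref{eq:A} determines a \emph{gluing}: the partition $\cB$, together with the way the endpoints of the links in each block are identified. The rank of the gluing is the rank of these identifications. By \eqref{eq:rankprob} and \eqref{eq:nu},
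\begin{equation}\label{eq:gluings}
A(x)\le C^k\sum_{\text{gluings}}n^{-\operatorname{rank}}\,p^{-(k-|\cB|)} .
\end{equation}

For each gluing, order the links as follows. First come those of $Z$, cycle by cycle and in cyclic order. The others come color by color, in the order given by (b). Call the first link of each block its \emph{leader}. We build the gluing by \emph{joining} every other link, in turn, to its leader. There are $k-|\cB|\ge k/2$ joins, and each raises the rank by $0$, $1$ or $2$. The first join involving a given component of $x$ raises it by $2$. A join involves two links, so at least $j/2$ joins raise the rank by $2$.

We claim that the order within each color can be chosen so that at most $z/2+4\delta k$ joins leave the rank unchanged. Note that a join raises the rank whenever the joined link has an endpoint not involved in any earlier join.

By (iv), a short cycle that contains a non-leader is glued entirely to an earlier short cycle, and these pairs of cycles are disjoint. In each pair only the last join can fail to raise the rank. This accounts for at most $z/2$ joins.

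Now take the non-leaders of color $i$ together with the links of $Z$ of that color. By (b) there are at most $2\varepsilon_1n$ of them. When we reach color $i$, its slots outside $Z$ have not been involved in any join. Consider a component of these links, with $t$ edges and $v$ vertices. By (a), $t-v\le\delta t$.
\begin{itemize}
\item If it meets $Z$, grow a spanning forest out of $Z$. At most $t-v$ joins fail to raise the rank.
\item If it is a tree, grow it from a root. No join fails.
\item Otherwise $t>R$. Growing a spanning tree, at most $t-v+1\le4\delta t$ joins fail.
\end{itemize}
This proves the claim.

The order of the joins is determined by $x$, the set of leaders and the order of the colors. If $k\le\varepsilon_1n$ we may use the natural order of colors, and otherwise $m!\le2^k$. So there are at most $C^k$ choices for the order and the sequence of rank increments.

A join with increment $2$ can be made in at most $2k$ ways. In any other join, an endpoint of the link is already identified with an endpoint of its leader. A class of identified slots has at most $m$ members, so there are at most $2m\log n$ choices. Up to factors $O(\log n)$, joins with increments $2$, $1$ and $0$ thus contribute to \eqref{eq:gluings} the factors
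\[
\frac kN\cdot\frac m{np},\qquad\frac m{np},\qquad n\cdot\frac m{np}.
\]
Since $k\le N$ and $m\le np$, we obtain
\[
A(x)^2\le(\log n)^{Ck}\,(k/N)^j\,\big(m/(np)\big)^k\,n^{z+8\delta k}.
\]

There are at most $(\log n)^{Ck}n^{k-z}N^j/j!$ multigraphs with these parameters. To see this, choose a root slot in each component and explore the graph with one edge removed from each short cycle. Then restore the removed edges, each of which joins slots at distance less than $R$. Each multigraph arises from at most $k!$ lists. Using $q\le2ps$ and $\sum_jk^j/j!\le e^k$, we conclude that
\[
\Sigma_k\le\big((\log n)^Cn^{8\delta}ms\big)^k\le n^{-\eta k/2}.\qedhere
\]
\end{proof}

\subsection{The contribution of large cores}

We first convert (i) into an allocation.

\begin{lemma}\label{lem:shares}
In an admissible pattern $F$ of doubles, each double can give nonnegative \emph{shares}, with sum $\beta$, to its four slots so that the following holds. Every slot receives at most $1$ in total. If the weight of a corner is the sum of its two shares, then the corners inside any set of $t\ge1$ slots have total weight at most $t-1$.
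\end{lemma}

\begin{proof}
Consider weights on corners that lie in the convex hull of forests and give each double total weight at most $\beta$. By Edmonds' polymatroid intersection theorem \cite{Edm}, their largest possible sum is $\min_{F'\subset F}\big(r(F')+\beta|F\setminus F'|\big)$. This equals $\beta|F|$ by (i). Write a maximizer as a convex combination of forests. Root every tree, and assign the weight of each edge to its endpoint farther from the root.
\end{proof}

\begin{proposition}\label{prop:largecores}
Uniformly for $\varepsilon_0N<k\le\lambda N$, we have $\Sigma_k\le n^{-\Omega(N)}$.
\end{proposition}

\begin{proof}
Put $\kappa=(\beta-\alpha)/3$, $D=\lceil1/\kappa\rceil$ and $\ell_0=\lceil3/\eta\rceil$.

\smallskip
\noindent{\bf Step 1: labels.} For each $(x,\pi,\cB)$ in \eqref{eq:A} we label the links. Links in blocks of size at least $3$ are labeled \emph{exceptional}. For each double, make the following choices.
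\begin{itemize}
\item Call one of its links \emph{incoming} and the other \emph{outgoing}, and order its two parent vertices.
\item Take its four shares from Lemma~\ref{lem:shares} and round them down to multiples of $\kappa/4$. Their sum is at least $\alpha+2\kappa$.
\item Give it a \emph{type}, so that slots of distinct doubles of the same type are at distance more than $D$ in the corner graph. By (iii), $(\log n)^{O(1)}$ types suffice.
\end{itemize}
The label of a link in a double records whether it is incoming, which of its two slots lies over the first vertex, and the type and all four shares of the double. The shares are indexed by incoming or outgoing link and by first or second vertex.

There are $n^{o(N)}$ possible label vectors. Split $A(x)$ according to the label vector and apply the Cauchy--Schwarz inequality. At the price of a factor $n^{o(N)}$, we may then restrict $A(x)^2$ to pairs $(\pi,\cB),(\pi',\cB')$ with \emph{equal labels}. In particular, the two partitions have the same exceptional links. There are $o(N)$ of these, so summing over their positions, partitions and weights costs another factor $n^{o(N)}$.

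\smallskip
\noindent{\bf Step 2: walks and loops.} On the other links, $\cB$ and $\cB'$ are perfect matchings. Their union splits into alternating cycles, which we call \emph{circuits}. Fix $\pi$, use its parent labeling, and put $\sigma_i=\pi_i'^{-1}\pi_i$. Let $\Gamma_\sigma$ be the bipartite multigraph on two copies of $[n]$ in which the slot $(v,i)$ is an edge from the left vertex $v$ to the right vertex $\sigma_i(v)$.

A circuit of length $\ell$ passes through doubles $e_1,\dots,e_\ell$ of $\cB$, and $\cB'$ pairs the outgoing link of $e_t$ with the incoming link of $e_{t+1}$. Because the labels agree, these doubles have the same type and the same shares. Let $i_t,o_t$ be the incoming and outgoing colors of $e_t$, and let $v_t$ be its first vertex. Then, cyclically,
\[
\sigma_{o_t}(v_t)=\sigma_{i_{t+1}}(v_{t+1}).
\]
Thus the first vertices trace a closed walk in $\Gamma_\sigma$. The second vertices trace another one with the same colors. All corners along one walk have the same weight, and the weights for the two walks add up to at least $\alpha+2\kappa$.

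A \emph{loop} is a closed walk with distinct left vertices. For each circuit of length at most $\ell_0$, we select loops from both of its walks. If a walk is itself a loop, select it and give it a starting left vertex. Otherwise split the walk at a repeated left vertex $v$, and keep splitting the pieces until all are loops. Select two of these loops through $v$, and start both at $v$. Make these choices by a fixed rule that depends only on which of the $v_t$ are equal.

At each of its left vertices a loop makes a \emph{turn}, from the incoming slot of some $e_t$ to the outgoing slot of some $e_{t'}$. We regard the turn as an edge between these slots. If $t=t'$, the turn is a corner and we call it \emph{true}. Otherwise we call it \emph{virtual}. The slots of a virtual turn are at distance more than $D$ in the corner graph.

The \emph{description} of a circuit consists of its colors, one starting vertex for each walk and, if $\ell\le\ell_0$, the equalities among the vertices of each walk. The description and $\sigma$ determine the circuit. There are at most $Cn^2m^{2\ell}$ descriptions of length $\ell$.

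\smallskip
\noindent{\bf Step 3: compressing $\sigma$.} Fix a list of descriptions, of which $j$ have length at most $\ell_0$. Let $\mathcal E$ be the set of $\sigma$ for which this list arises from a pair with equal labels. We claim that
\begin{equation}\label{eq:compress}
\P[\sigma\in\mathcal E]\le(2e)^Nn^{-(\alpha+\kappa)j}.
\end{equation}

For $\sigma\in\mathcal E$, form a graph $U$ on the slots by taking from each selected loop the turn at its largest left vertex. Give a true turn the sum of its two shares as weight, and give a virtual turn half of that sum. Each walk supplies either one true turn, or two turns that each have at least half its corner weight. So $U$ has total weight at least $(\alpha+2\kappa)j$.

Call the components of the true turns of $U$, including single slots, \emph{clusters}. In a cluster with $t$ slots, the true turns have total weight $w\le t-1$ by Lemma~\ref{lem:shares}. The shares at its slots that belong to virtual turns add up to at most $t-w$. The cluster therefore accounts for weight at most
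\[
w+\tfrac12(t-w)\le t-\tfrac12 .
\]
Now consider a component of $U$ with $t$ slots. If it contains at least two clusters, or no virtual turn, its weight is at most $t-1$. Otherwise it is a single cluster containing both ends of a virtual turn. Then $t-1>D$, and its weight is at most $(1+1/D)(t-1)$. It follows that
\[
\operatorname{rank}(U)\ge\frac{(\alpha+2\kappa)j}{1+1/D}\ge(\alpha+\kappa)j .
\]

Encode $\sigma$ by naming one slot in each component of $U$, isolated slots included, and listing the values on these slots. To decode, repeat the following rule. Trace a selected loop from its start, in both directions, along the known edges of $\Gamma_\sigma$. If this determines all but one of its edges, fill in the last one.

The rule uses only the descriptions and never makes an error. It also recovers every value, by induction on $v$. Indeed, suppose that all values at vertices smaller than $v$ are known. If a loop has largest left vertex $v$, then either slot of its turn at $v$ determines the other. So the listed values propagate through each component of $U$ at $v$.

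Hence $|\mathcal E|\le2^Nn^{N-(\alpha+\kappa)j}$. Dividing by $n!^m\ge(n/e)^N$ proves \eqref{eq:compress}.

\smallskip
\noindent{\bf Step 4: summation.} A circuit of length $\ell$ has weight $(\bar\nu(\{1,2\})/q)^{2\ell}\le(4s)^{2\ell}$ in \eqref{eq:A}. By \eqref{eq:standing},
\[
\sum_{\ell\le\ell_0}Cn^2(4ms)^{2\ell}\le\frac{CN}p,\qquad\sum_{\ell>\ell_0}Cn^2(4ms)^{2\ell}n^{\eta\ell}\le1 .
\]
The circuit lengths add up to at least $\varepsilon_0N/3$. When we forget the numbering of the links and list the circuits instead, the factor $1/k!$ leaves one inverse factorial for each of the two length ranges. By \eqref{eq:compress},
\[
\Sigma_k\le n^{o(N)}\sum_{j\ge0}\frac{(CN)^j}{j!}\left(\frac{n^{-\alpha-\kappa}}p\right)^jn^{-\eta(\varepsilon_0N/3-\ell_0j)_+} .
\]
For large $n$ we have $n^{-\alpha-\kappa}/p\le n^{-\kappa/2}$. The product of the last two factors is therefore $n^{-\Omega(N)}$ for every $j$, while $\sum_j(CN)^j/j!=n^{o(N)}$.
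\end{proof}

\section{Impossibility for detection in the dense regime}

Now let $\alpha=0$. We return to the original model and, as in \cite{WXY}, truncate on counts of common edges. Put
\[
\gamma=Nps^2/4,\qquad\tilde s=16s/p .
\]
Then $\gamma h(p)=(1-\varepsilon)\log n$ and $\gamma\to\infty$. We also have $\log(1/p)=O(h(p))$, $N\tilde s^2=n^{o(1)}$ and $m\tilde s\le n^{-\eta+o(1)}$. In this section $\delta>0$ is a sufficiently small constant, with $\delta<\eta/2$.

\subsection{Truncation for the common edges}

Let $\cP=(P_v)_{v\in[n]}$ be a family of partitions of $[m]$, with rank $r=\sum_v(m-|P_v|)$. Write $r=r_0+r_1$, where $r_1$ is the contribution of classes with more than $\delta m$ elements. We say that $\cP$ \emph{covers} the double $(uv,\{i,j\})$ if $i$ and $j$ are equivalent in both $P_u$ and $P_v$. Let $W$ be the number of covered doubles. Let $X_e$ count the covered doubles $(e,\{i,j\})$ with $i,j\in S_e$, and put $X=\sum_eX_e$.

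If $i,j$ are equivalent at $n_{ij}$ vertices, then $W\le\frac12\sum_{i<j}n_{ij}^2$. Consequently
\begin{equation}\label{eq:W}
W\le\frac N4(r_1+\delta r_0),\qquad W\le r^2 .
\end{equation}
The first bound uses $n_{ij}\le n$. The second uses $n_{ij}^2\le u_iu_j$, where $u_i$ counts the vertices at which $i$ is not a singleton, together with $\sum_iu_i\le2r$.

\begin{lemma}\label{lem:densetrunc}
Whp, $X\le Wps^2+\delta\gamma r$ for every family $\cP$ of rank $r\ge Nn^{-\delta}$.
\end{lemma}

\begin{proof}
Pairs with $|S_e|\ge3$ contribute at most $\sum_e\binom{|S_e|}2\mathbf 1_{|S_e|\ge3}$, whose mean is at most $Nn^{-\eta+o(1)}$. This is negligible. Let $F$ be the set of covered doubles of the form $(e,S_e)$. Choose $B\subset F$ with $|B|\le r$ whose corner graph has the same components as that of $F$. These components form a family $\cP_B$, which refines $\cP$ and covers $F$.

Fix $r$ and such a set $B$, and condition on the doubles of $B$ being present. The number of other doubles $(e,S_e)$ covered by $\cP_B$ is a sum of independent indicators. By \eqref{eq:W}, its mean is at most
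\[
\mu_B=W(\cP_B)ps^2\le\gamma r\min(1,4r/N).
\]
By Bennett's inequality, it exceeds $\mu_B+\delta\gamma r/2$ with probability at most $(eN/r)^{-c\gamma r}$, where $c=c(\delta)>0$. The expected number of sets of at most $r$ present doubles is at most $\sum_{b\le r}(\gamma N)^b/b!\le(e\gamma N/r)^r$. Since $\gamma\to\infty$, a union bound over $B$ and $r$ finishes the proof.
\end{proof}

Let $L_\pi$ be the likelihood ratio given $\pi^*=\pi$. Let $\mathcal G_\pi$ be the event of Lemma~\ref{lem:densetrunc}, with the sets $S_e$ read off from the graphs using $\pi$. As in the previous section, it suffices to prove
\begin{equation}\label{eq:densegoal}
\E_{\pi,\pi'}\E_{\mathsf P}\big[L_\pi L_{\pi'}\mathbf 1_{\mathcal G_\pi}\big]\le1+o(1).
\end{equation}
Put $\sigma_i=\pi_i'^{-1}\pi_i$. From now on, $\cP$ is the family in which $i,j$ are equivalent at $v$ exactly when $\sigma_i(v)=\sigma_j(v)$.

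\subsection{Alignments with large overlap}

Let $\Gamma_\sigma^{(2)}$ be the $m$-regular bipartite multigraph in which the link $(e,i)$ joins the left node $e$ to the right node $\sigma_i(e)$. Two parallel links either form a covered double or are \emph{flipped}, meaning that $\sigma_j^{-1}\sigma_i$ exchanges the ends of $e$. There are at most $m^2n$ flipped pairs, and at most $n^2(4m)^t$ connected sets of $t$ links. So, for every $\sigma$,
\begin{equation}\label{eq:negligible}
\sum_K(2\tilde s)^{|K|}\le Nn^{-\eta+o(1)},
\end{equation}
where $K$ runs over flipped pairs and connected sets of at least three links.

With $\phi_i=(\mathbf 1_{i\in S_e}-ps)/\sqrt{ps(1-ps)}$, define in the correlated model
\[
a(T)=\E\prod_{i\in T}\phi_i,\qquad b_e(T)=\E\Big[p^{X_e}\prod_{i\in T}\phi_i\Big].
\]
Conditioning on the parent edge bounds both by $(8s/p)^{|T|/2}$ in absolute value. Also $a(\emptyset)=1$ and $a(\{i\})=0$. For a set $K$ of links, let $K_e$ be its set of colors at the node $e$. Parseval's identity gives
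\begin{equation}\label{eq:parseval}
\E_{\mathsf P}\big[L_\pi L_{\pi'}p^X\big]=\sum_K\ \prod_{e\text{ left}}b_e(K_e)\prod_{e\text{ right}}a(K_e).
\end{equation}
The same formula, with $a$ in place of $b_e$, gives $\E_{\mathsf P}[L_\pi L_{\pi'}]$.

Let $W_e$ be the number of covered doubles on $e$. Then
\[
\tfrac12\le b_e(\emptyset)\le1-(1-p)W_eps^2(1-s)^m .
\]
Since $X_e=0$ unless $|S_e|\ge2$, we have $b_e(\{i\})=O(ms\sqrt{\tilde s})$. If $(e,\{i,j\})$ is covered, then
\[
\E\big[p^{X_e}\mathbf 1_{T\subset S_e}\big]=(1+O(ms))(ps)^{|T|}\qquad\text{for all }T\subset\{i,j\},
\]
and so $b_e(\{i,j\})=O(ms\,\tilde s)$.

Factor $\prod_eb_e(\emptyset)$ out of \eqref{eq:parseval}. The remaining weight of $K$ is a product over its components, and a component with $t$ links has absolute weight at most $\tilde s^t$. A single link has weight $0$. A component with two links that is not a flipped pair has weight $O(ms\,\tilde s^2)$, and there are $O(N^2)$ of these. The sum over $K$ is at most the exponential of the total absolute weight of connected sets. With \eqref{eq:negligible}, this gives
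\[
\E_{\mathsf P}\big[L_\pi L_{\pi'}p^X\big]\le\exp\big(-(1-p)Wps^2+Nn^{-\eta+o(1)}\big).
\]

Suppose that $r\ge Nn^{-\delta}$. Then $\mathbf 1_{\mathcal G_\pi}\le p^{X-Wps^2-\delta\gamma r}$, and \eqref{eq:W} yields
\[
\E_{\mathsf P}\big[L_\pi L_{\pi'}\mathbf 1_{\mathcal G_\pi}\big]\le\exp\big(Wps^2h(p)+\delta\gamma r\log(1/p)+o(r)\big)\le n^{(1-\varepsilon)r_1+O(\delta)r}.
\]

There are at most $(eN/r)^{2r}(2+1/\delta)^{2r}m^{r_0}$ families with given $r_0,r_1$. Indeed, first choose the at most $2r$ slots that are not singletons. For each of them, record the index of its large class, or that it is first in a small class, or the first color of its small class. Each family has probability at most $(e/n)^r$ by \eqref{eq:rankprob}. Since $m\le n^{1-2\eta}$, these $\sigma$ contribute to \eqref{eq:densegoal} at most
\begin{equation}\label{eq:largerank}
\sum_{r_0+r_1\ge Nn^{-\delta}}n^{-\varepsilon r_1-2\eta r_0+O(\delta)r}=o(1).
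\end{equation}

\subsection{Alignments with small overlap}

Now suppose that $r<Nn^{-\delta}$, and drop the truncation. Call a set $K$ of links a \emph{core} if no node of $\Gamma_\sigma^{(2)}$ meets exactly one of them. By Parseval's identity,
\[
\E_{\mathsf P}[L_\pi L_{\pi'}]\le\sum_{K\text{ core}}\tilde s^{|K|}.
\]
From $W\le r^2$ and \eqref{eq:negligible} we get $\sum_{K\text{ core}}(2\tilde s)^{|K|}\le\exp(Nn^{-2\delta+o(1)})$. So cores with more than $Nn^{-\delta}$ links contribute $o(1)$. For the others we average over all $\sigma$, exposing the permutations along words in the manner of Broder and Shamir \cite{BS}.

\begin{lemma}\label{lem:count}
The expected number of cores with $k$ links is at most
\[
(Cm)^k\sum_{j\le k/2}\frac{(1+k/m)^{2j}}{j!}.
\]
\end{lemma}

\begin{proof}
List the $j\le k/2$ components of the core in any of the $j!$ orders. In a component with $t$ links, choose a cycle, say of length $2\ell$. Given this cycle, the component can be completed in at most $C^tm^{t-2\ell}$ ways.

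Follow the colors of the cycle in $\Gamma_\sigma$, starting from the two ends of one of its pairs. This gives two closed nonbacktracking walks of length $2\ell$, or one of length $4\ell$. In each walk, select a subwalk that is a cycle. We describe the component by its colors and one vertex on each selected cycle. Positions within the walks cost only $C^t$ choices. Taking the selected cycles in order, there are three cases.
\begin{itemize}
\item All its edges lie on selected cycles of earlier components. Point to one of them, in at most $2k$ ways. This specifies both a vertex and a color, for a net factor $2k/m$. The two selected cycles of one component can use different positions of the color word.
\item It is not of the first kind, but all its edges have already appeared. Then it meets the other selected cycle of its component, and we point to a common edge in at most $2t$ ways.
\item It has a new edge. Name the left endpoint of that edge, in $n$ ways.
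\end{itemize}

Fix these data, and reveal $\sigma$ along the selected cycles. In each cycle of the third kind, leave the named edge for last, so that its value is forced. Suppose that $u\le2k$ values are revealed and that $f$ cycles are of the third kind. There are at most $n^{u-f}$ consistent outcomes, each of probability at most $(e/n)^u$. So the probability of consistency is at most $C^kn^{-f}$, which cancels the $n^f$ choices of endpoints. Each component thus contributes at most $(Cm)^t(1+k/m)^2$. There are at most $2^k$ lists of component sizes.
\end{proof}

For $B>0$ we have $\sum_{j\le k/2}B^j/j!\le e^k\max(1,B/k)^{k/2}$. By Lemma~\ref{lem:count}, cores with $2\le k\le Nn^{-\delta}$ links therefore contribute at most
\[
\sum_k\big(C\max(m^2,k)\,\tilde s^2\big)^{k/2}\le\sum_{k\ge2}n^{-\delta k/4}=o(1).
\]
The empty core contributes $1$. Together with \eqref{eq:largerank}, this proves \eqref{eq:densegoal} and completes the proof of Theorem~\ref{thm:main}. \qed

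\begin{thebibliography}{99}
\small
\bibitem{AL} D. Aldous and R. Lyons. Processes on unimodular random networks. \emph{Electron. J. Probab.} 12, 2007.
\bibitem{AH25} T. Ameen and B. Hajek. Sharp detection threshold for correlation among multiple unlabeled Gaussian networks. Preprint.
\bibitem{AH26} T. Ameen and B. Hajek. Converse bounds for multiple graph alignment and correlation detection based on last matching. arXiv:2608.14450.
\bibitem{AS} V. Anantharam and J. Salez. The densest subgraph problem in sparse random graphs. \emph{Ann. Appl. Probab.} 26, 2016.
\bibitem{BS} A. Broder and E. Shamir. On the second eigenvalue of random regular graphs. \emph{FOCS}, 1987.
\bibitem{DD} J. Ding and H. Du. Detection threshold for correlated Erd\H{o}s-R\'enyi graphs via densest subgraphs. \emph{IEEE Trans. Inform. Theory} 69, 2023. arXiv:2203.14573.
\bibitem{DDL} J. Ding, H. Du and Z. Li. Low-degree hardness of detection for correlated Erd\H{o}s-R\'enyi graphs. arXiv:2311.15931.
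\bibitem{Edm} J. Edmonds. Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and Their Applications}, 1970.
\bibitem{EG} B. Even and L. Ganassali. Statistical-computational gap in multiple Gaussian graph alignment. arXiv:2512.00610.
\bibitem{Feng} C. Feng. Strong detection threshold for correlated Erd\H{o}s-R\'enyi graphs with constant average degree. arXiv:2506.12752.
\bibitem{FKP} N. Fountoulakis, M. Khosla and K. Panagiotou. The multiple-orientability thresholds for random hypergraphs. \emph{Combin. Probab. Comput.} 25, 2016. arXiv:1309.6772.
\bibitem{Lov} L. Lov\'asz. Submodular functions and convexity. In \emph{Mathematical Programming: The State of the Art}, 1983.
\bibitem{MWXY} C. Mao, Y. Wu, J. Xu and S. H. Yu. Testing network correlation efficiently via counting trees. \emph{Ann. Statist.} 52, 2024.
\bibitem{VM} L. Vassaux and L. Massouli\'e. The feasibility of multi-graph alignment: a Bayesian approach. arXiv:2502.17142.
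\bibitem{WXY} Y. Wu, J. Xu and S. H. Yu. Testing correlation of unlabeled random graphs. \emph{Ann. Appl. Probab.} 33, 2023.
\end{thebibliography}
\end{document}
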